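\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\VV}{\mathbb{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ww}{\mathtt{W}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\JJ}{\mathrm{J}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\sym}{\mathit{sym}}
\newcommand{\bsym}{\mathit{bsym}}
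\newcommand{\des}{\mathit{des}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\holim}{holim}

\title{Cell decompositions of algebras and the stabilisation of higher operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stabilisation theorem of Batanin and White for
higher operads, in exactly the range where it is valid. The braided case holds
as they state it. For $3\le n<\infty$ their statement needs a truncation
hypothesis on the base category, and we find the necessary and sufficient one.
Their Baez--Dolan stabilisation theorem follows with its hypotheses unchanged,
and their transfer theorem follows without tameness.

The proof has two ingredients: a cell decomposition of the diagram underlying a
cellular algebra, and a contraction of certain open sets of configurations along
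straight lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

In \cite{BW22} Batanin and White compared $n$-operads with braided and symmetric
operads in a combinatorial symmetric monoidal model category $\VV$ with
cofibrant unit. An $n$-operad has an underlying diagram indexed by
quasibijections. Let $Op_n^{\Ww_k}(\VV)$ be the localisation whose local objects
are the $n$-operads for which this diagram becomes homotopically constant on
every $k$-connected category. Their Stabilisation Theorem
\cite[Theorem 14.1.2]{BW22} says, for $k\ge1$, that symmetrisation is a Quillen
equivalence from $Op_2^{\Ww_k}(\VV)$ to braided operads. It also says that
symmetrisation from $Op_n^{\Ww_k}(\VV)$ to symmetric operads, and suspension,
are Quillen equivalences when $n\ge3$ and $n\ge k+1$. From this they deduce a
form of the Baez--Dolan stabilisation hypothesis \cite[Theorem 14.2.1]{BW22}.
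The argument passes through internal algebra classifiers, unary tame
substitudes, a Transfer Theorem \cite[Theorem 8.1.7]{BW22}, and the model
structures on small categories attached to fundamental localisers.

We give a direct proof, but the statement has to be corrected first: \emph{as
printed, it is false for $3\le n<\infty$}. Take $\VV$ to be simplicial sets, and
let $\Gg_n$ be a cofibrant replacement of the terminal $n$-operad. A left
Bousfield localisation does not change cofibrant replacements. So if
symmetrisation were a Quillen equivalence on any such localisation, the derived
counit $\sym_n\Gg_n\to Com$ would be a weak equivalence. But $\sym_n\Gg_n$ has
the homotopy type of $S^{n-1}$ in arity two, by \cite{Bat07} or by
Proposition~\ref{prop:adjunction} below.

What is true is the following (Theorems \ref{thm:stab} and \ref{thm:sharp}). The
braided assertion, and its analogue for $n=\infty$, hold for every $\VV$. For
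$3\le n<\infty$ and $1\le k\le n-2$ the assertion holds if and only if $\VV$ is
$(n-2)$-truncated. For $k\ge n-1$ it holds if and only if $\VV$ is
$(n-3)$-truncated. Thus we prove every true case of the Stabilisation Theorem
and refute the others. The Baez--Dolan theorem needs no correction, and we prove
it in full (Theorem~\ref{thm:BD}).

The idea is simple. A free $n$-operad is a sum over decorated trees, and so is
its symmetrisation. The summand of a tree is spread over a poset of $n$-orders,
which symmetrisation collapses to a point. This poset is contractible. A
cofibrant $n$-operad is built from the same pieces as a free one, with pushouts
in place of sums. Hence its symmetrisation is a homotopy colimit over a
configuration space, and the derived unit and counit can be read off.

Several ingredients are borrowed. The colimit formula for symmetrisation is due
to Batanin \cite{Bat07}, who treated the homotopy categories for $n=2,\infty$ in
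\cite{Bat10}. The plan of lifting an equivalence from underlying diagrams to
operads is that of \cite{BW22}. Our cell decomposition adapts the enveloping
operad method of Spitzweck, Berger--Moerdijk and Fresse
\cite{Spi01,BM03,Fre09}; see \cite{WY18,Car24} for coloured versions. The
contractibility of the posets is a case of a theorem of Schlichtkrull
\cite[Theorem 3.2]{Sch24}, who gives a combinatorial proof. We include a short
geometric one, based on a contraction of the kind used by Berger \cite{Ber97}.
The deduction of Baez--Dolan stabilisation from the connectivity of
configuration spaces follows \cite{Bat17}, where $\VV$ must have a standard
system of simplices; compare \cite[Section 5.1]{Lur17} and \cite{GH15}. General
criteria for localisations of $\infty$-operads, which we do not need, are
developed in \cite{ACP26}. No result of \cite{BW22} is used in our proofs.

The paper has three parts. Part~\ref{part:prelim} collects standard facts about
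semimodel categories and diagrams. Part~\ref{part:cells} proves the cell
decomposition. The Transfer Theorem follows at once, without the hypotheses of
unary tameness and faithfulness, and supplies the semimodel structures we need.
In Part~\ref{part:operads} we prove the contractibility lemma, compute the
derived symmetrisation, and deduce the stabilisation theorems.

\part{Homotopical preliminaries}\label{part:prelim}

\section{Semimodel categories and diagrams}

\subsection{Semimodel categories}\label{sub:semi}

We use semimodel categories as in \cite[Section 12.1]{Fre09}: the lifting and
factorisation axioms are required only for cofibrations, respectively maps, with
cofibrant domain. A map with cofibrant domain is then a cofibration (a trivial
cofibration) if and only if it lifts against trivial fibrations (fibrations).
The structure is \emph{cofibrantly generated} if trivial fibrations and
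fibrations are detected by lifting against sets $I$ and $J$, whose domains are
small relative to cofibrations, respectively trivial cofibrations, between
cofibrant objects. It is \emph{combinatorial} if, in addition, the category is
locally presentable.

We quote two general theorems.

\begin{theorem}[{\cite[Section 7]{Hen23}}]\label{thm:loc}
A combinatorial semimodel category $\mathbb M$ has a left Bousfield localisation
at any set of maps. This is a semimodel structure with the same cofibrations,
whose fibrant objects are the local fibrant objects of $\mathbb M$. Its homotopy
category is the full subcategory of local objects in $\Ho\,\mathbb M$. A left
Quillen functor out of $\mathbb M$ stays left Quillen if its derived right
adjoint takes local values.
\end{theorem}

When the generating cofibrations have cofibrant domains, see also
\cite[Theorem 4.2]{BW24}.

\begin{theorem}[{\cite[Theorems 12.3.A and 12.5.A]{Fre09}}]\label{thm:fresse}
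Let $\VV$ be a cofibrantly generated symmetric monoidal model category with
cofibrant unit. Algebras over a $\Sigma$-cofibrant symmetric operad in $\VV$
form a semimodel category, and a weak equivalence of such operads induces a
Quillen equivalence.
\end{theorem}

\subsection{Locally constant diagrams}

Let $\VV$ be a combinatorial model category and $\VV_\infty$ its
$\infty$-category. For a small category $A$, the category of diagrams $[A,\VV]$
presents $\mathrm{Fun}(A,\VV_\infty)$, and homotopy colimits are colimits in
$\VV_\infty$ \cite[Section 1.3.4]{Lur17}. We write $|A|$ for the nerve of $A$,
and $K\otimes Z$ for the tensor of a space $K$ with $Z\in\VV_\infty$. The
homotopy colimit of the constant diagram at $Z$ is $|A|\otimes Z$.

\begin{definition}
A diagram $A\to\VV$ is \emph{locally constant} if it sends all maps to weak
equivalences. It is \emph{homotopically constant} if it is isomorphic in
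$\Ho[A,\VV]$ to a constant diagram. For $1\le k\le\infty$ it is
\emph{$\Ww_k$-locally constant} if its restriction along every functor $A'\to A$
with $|A'|$ $k$-connected is homotopically constant.
\end{definition}

Taking $A'$ to be an arrow shows that the last condition implies the first. We
call $\VV$ \emph{$d$-truncated} if the homotopy groups of all its mapping spaces
vanish above degree $d$.

\begin{lemma}\label{lem:trunc}
Let $d\ge0$.
\begin{enumerate}
\item If $\VV$ is $d$-truncated, then $K\otimes Z\to Z$ is an equivalence for
every $Z$ and every $d$-connected space $K$. Conversely, if this holds for
$K=S^{d+1}$ and every $Z$, then $\VV$ is $d$-truncated.
\item If $\VV$ is $d$-truncated and $|A|$ is $(d+1)$-connected, then every
locally constant diagram on $A$ is homotopically constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\Map(K\otimes Z,W)\simeq\Map(K,\Map(Z,W))$. For (2), a locally
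constant diagram is a map from $|A|$ to the maximal subgroupoid of $\VV_\infty$.
That space is $(d+1)$-truncated, so the map is null-homotopic.
\end{proof}

\part{Algebras of substitudes}\label{part:cells}

In this part $\VV$ is any cocomplete closed symmetric monoidal category.

\section{Cell decompositions}

\subsection{Substitudes and convolution}

A \emph{substitude} $(P,A)$ is a coloured operad $P$ in sets, together with a
small category $A$ and an identity-on-objects functor $\eta:A\to P_1$ to the
category of unary operations. The forgetful functor $U:\Alg_P(\VV)\to[A,\VV]$ is
monadic. Write $F$ for its left adjoint and $\Tt=UF$.

It will be useful to let different categories act on inputs and on outputs. So
fix any functor $w:C\to P_1$ from a small category. An algebra $B$ restricts to
a diagram $w^*B\in[C,\VV]$. For $Y_1,\dots,Y_m\in[A,\VV]$ define the
\emph{convolution}
\[
\langle Y_1,\dots,Y_m\rangle=\int^{a_1,\dots,a_m\in A}
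P(a_1,\dots,a_m;w(-))\cdot Y_1(a_1)\otimes\dots\otimes Y_m(a_m)\ \in[C,\VV].
\]
Then $w^*FX=\coprod_m\langle X^m\rangle/\Sm_m$, where $X^m$ stands for a list of
$m$ copies of $X$ and $\Sm_m$ is the symmetric group.

\begin{definition}
The substitude is \emph{$\Sigma$-free over $w$} if there are functors
$d_m:(A^{op})^m\times C\to\mathrm{Set}$ and natural decompositions
\[
P(a_1,\dots,a_m;w(c))=\coprod_{\sigma\in\Sm_m}
d_m(a_{\sigma1},\dots,a_{\sigma m};c),
\]
with $\Sm_m$ acting by translation of the summands. Replacing $P$ by $d_m$ in
the coend defines the \emph{nonsymmetric convolution} $\odot$, so that
\begin{equation}\label{eq:free}
\langle Y_1,\dots,Y_m\rangle=\coprod_{\sigma\in\Sm_m}
\odot(Y_{\sigma1},\dots,Y_{\sigma m}).
\end{equation}
\end{definition}

For $w=\eta$ these are the $\Sigma$-free substitudes of
\cite[Section 5.2]{BW22}.

A functor $\Phi$ of $m$ variables and maps $h_1,\dots,h_m$ determine an
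$m$-cube. Its \emph{corner map} $\Phi[h_1,\dots,h_m]$ goes from the colimit of
the punctured cube to the last vertex. For a class $\mathcal S$ of maps, we say
that a map is \emph{built from} $\mathcal S$ if it lies in the closure of
$\mathcal S$ under coproducts, pushouts and transfinite composition.

\subsection{Attaching one cell}

For a list $Y=(Y_1,\dots,Y_m)$ put
$\Tt(X;Y)=\coprod_j\langle Y,X^j\rangle/\Sm_j$. Substitution into the last $j$
inputs is a right action of the monad $\Tt$ on $\Tt(-;Y)$. For an algebra $B$
let $E_B(Y)$ be the coequaliser of the two maps
\[
\Tt(\Tt UB;Y)\rightrightarrows\Tt(UB;Y)
\]
given by this action and by the structure of $B$. Informally, $E_B(Y)$ consists
of operations with $m$ inputs taken from $Y$ and all others from $B$. It is
symmetric in $Y$. As a functor of $B$ it preserves reflexive coequalisers and
filtered colimits, because tensor powers do. We have
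\begin{equation}\label{eq:E}
E_B()=w^*B,\qquad E_{FX}(Y)=\Tt(X;Y),\qquad
E_{B\sqcup FL}(Y)=\coprod_{q\ge0}E_B(Y,L^q)/\Sm_q .
\end{equation}
The first formula comes from the canonical presentation of $B$, and the second
from a split coequaliser. The third is the binomial expansion when $B$ is free,
and extends to all $B$ by reflexive coequalisers.

A map $g:K\to UB$ gives maps $\alpha^p:E_B(Y,K^p)\to E_B(Y)$, which apply $g$ to
the last $p$ inputs and then count them among the inputs from $B$. The map
$\alpha^p$ is natural in $Y$, is $\Sm_p$-invariant, and is the $p$-fold iterate
of $\alpha^1$.

\begin{lemma}\label{lem:one}
Let $B'=B\sqcup_{FK}FL$ be the pushout defined by $f:K\to L$ and $g:K\to UB$.
Then $E_B(Y)\to E_{B'}(Y)$ is the composite of a sequence $R_0\to R_1\to\cdots$,
in which $R_{\ell-1}\to R_\ell$ is a pushout of
$E_B(Y,-)[f^\ell]/\Sm_\ell$. The sequence and the pushouts are natural in $Y$
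and compatible with permutations of $Y$.
\end{lemma}

\begin{proof}
The algebra $B'$ is a reflexive coequaliser of
$B\sqcup FK\sqcup FL\rightrightarrows B\sqcup FL$. By \eqref{eq:E}, $E_{B'}(Y)$
is therefore the quotient of $\coprod_qE_B(Y,L^q)/\Sm_q$ by the following
relations $(p,q)$, for $p\ge1$ and $q\ge0$. On $E_B(Y,L^q,K^p)$, the map to the
summand $p+q$ which applies $f$ to each $K$ is identified with the map
$\alpha^p$ to the summand $q$.

Let $R_\ell$ be the quotient of the summands $q\le\ell$ by the relations with
$p+q\le\ell$. Then $R_0=E_B(Y)$ and $\colim R_\ell=E_{B'}(Y)$.

The vertices of the punctured cube of $E_B(Y,-)[f^\ell]$ are, up to order of the
inputs, the objects $E_B(Y,L^q,K^p)$ with $p+q=\ell$ and $p\ge1$. Each maps to
$R_{\ell-1}$ by $\alpha^p$. These maps agree along the edges. Indeed, an edge
applies $f$ to one of $p\ge2$ inputs $K$. Following it by $\alpha^{p-1}$ is the
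same as first applying $\alpha^{p-1}$ to the other inputs $K$, and then $f$ to
the remaining one. The relation $(1,q)$, which holds in $R_{\ell-1}$ since
$q+1<\ell$, identifies this with $\alpha^1\alpha^{p-1}=\alpha^p$.

We obtain an $\Sm_\ell$-invariant map from the colimit of the punctured cube to
$R_{\ell-1}$. Pushing out along it adjoins the summand $\ell$ and imposes the
relations with $p+q=\ell$. The result is $R_\ell$.
\end{proof}

\subsection{Attaching all the cells}

A \emph{cell algebra} is the last term of a continuous chain
$(B_c)_{c\le\lambda}$ in which $B_0=F\emptyset$ and $B_c\to B_{c+1}$ is a
pushout of $Ff_c$, for some maps $f_c:K_c\to L_c$ in $[A,\VV]$.

\begin{theorem}\label{thm:cells}
Let $(P,A)$ be $\Sigma$-free over $w$. Then $w^*B_0=\odot()$, and
$w^*B_c\to w^*B_{c+1}$ is built from the corner maps
$\odot[f_{c_1},\dots,f_{c_m}]$ with $\max c_i=c$.
\end{theorem}

\begin{proof}
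Consider pairs $(h,H)$, where $h=(h_1,\dots,h_m)$ is a list of maps in $[A,\VV]$
and $H\subset\Sm_m$ is a subgroup fixing the list. Put
$e_\beta(h,H)=E_{B_\beta}[h]/H$. We prove by induction on $\beta$, for all pairs
at once:
\begin{quote}
$e_\beta(h,H)$ is built from maps $\odot[h']$, where $h'$ is obtained from $h$
by adding some maps $f_c$ with $c<\beta$ and reordering.
\end{quote}
For $\beta=0$ we have $E_{B_0}(Y)=\langle Y\rangle$. The group $H$ permutes the
summands of \eqref{eq:free} freely, so $e_0(h,H)$ is a coproduct of maps
$\odot[h_{\sigma1},\dots,h_{\sigma m}]$.

For $\beta>0$, apply Lemma~\ref{lem:one} at each vertex of the cube of $h$, pass
to corner maps, and divide by $H$. This shows that, in the category of arrows,
$e_c(h,H)\to e_{c+1}(h,H)$ is a countable composite of pushouts of squares whose
corner maps are
\begin{equation}\label{eq:layers}
e_c\bigl((h,f_c^\ell),H\times\Sm_\ell\bigr),\qquad \ell\ge1.
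\end{equation}
The corner map of a pushout of a square is a pushout of the corner map of that
square. Moreover, for any map $x_\bullet\to y_\bullet$ of continuous chains, the
last component $x_\beta\to y_\beta$ is filtered by the objects
$x_\beta\sqcup_{x_c}y_c$. It is thus built from $x_0\to y_0$ and the corner maps
of the consecutive squares. Hence $e_\beta(h,H)$ is built from $e_0(h,H)$ and
the maps \eqref{eq:layers} with $c<\beta$. The inductive hypothesis applies to
all of these.

Finally, by Lemma~\ref{lem:one} with $Y$ empty, $w^*B_c\to w^*B_{c+1}$ is built
from the maps $e_c(f_c^\ell,\Sm_\ell)$ with $\ell\ge1$.
\end{proof}

\section{Transfer}

\subsection{The Transfer Theorem}

Take $w=\eta$, and let $[A,\VV]$ have a cofibrantly generated semimodel
structure. Call $(P,A)$ \emph{left Quillen} if $\odot()$ is cofibrant and, for
all cofibrations $h_i$ with cofibrant domains, $\odot[h_1,\dots,h_m]$ is a
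cofibration, which is trivial if some $h_i$ is. The domain of such a corner map
is cofibrant, being built from corner maps in which some of the $h_i$ are
replaced by $\emptyset\to\mathrm{dom}\,h_i$.

\begin{theorem}\label{thm:transfer}
If $(P,A)$ is $\Sigma$-free and left Quillen, then $\Alg_P(\VV)$ has a
cofibrantly generated semimodel structure whose weak equivalences and fibrations
are created by $U$. The functor $U$ preserves cofibrant objects and cofibrations
between them. Every cofibrant algebra is a retract of a cell algebra whose maps
$f_c$ are cofibrations between cofibrant objects.
\end{theorem}

\begin{proof}
Consider a cell algebra with all $f_c\in I\cup J$. We show by induction that
$UB_c$ is cofibrant and that $UB_c\to UB_{c+1}$ is a cofibration, trivial if
$f_c\in J$. The object $UB_0=\odot()$ is cofibrant, and $U$ preserves the
colimits at limit stages.

Suppose $UB_c$ is cofibrant. Replace $f_c$ by its pushout along the attaching
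map $K_c\to UB_c$. This does not change $B_{c+1}$, and makes $f_c$ a cofibration
between cofibrant objects, trivial if the original map was in $J$. The earlier
maps have already been replaced in this way. By Theorem~\ref{thm:cells},
$UB_c\to UB_{c+1}$ is built from cofibrations between cofibrant objects, all of
them trivial if $f_c$ is. This completes the induction.

Passing to retracts, $U$ sends a relative $FI$-cell ($FJ$-cell) complex, whose
domain is a retract of such a cell algebra, to a cofibration (trivial
cofibration) between cofibrant objects. Since $U$ preserves filtered colimits,
the small object argument for $FI$ and $FJ$ applies to maps with such a domain.
It gives both factorisations, and shows that every cofibrant algebra is such a
retract. The lifting axioms and the remaining assertions follow by the retract
argument.
\end{proof}

\begin{remark}
The definition of semimodel category in \cite{BW22} also asks that maps with
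non-cofibrant domain factor as a cofibration followed by a trivial fibration.
This holds whenever $FI$ permits the small object argument for all maps, in
particular whenever $\VV$ is locally presentable, as it is in all the
applications. Without such smallness we claim the factorisation only for
cofibrant domains.
\end{remark}

\part{Higher operads}\label{part:operads}

From now on $\VV$ is a combinatorial symmetric monoidal model category with
cofibrant unit $\mathbf 1$.

\section{$n$-operads}

\subsection{Posets of $n$-orders}

The \emph{levels} are $0,\dots,n-1$ for finite $n$, and the nonpositive integers
for $n=\infty$. An \emph{$n$-graph} on a finite set is a linear order together
with a level for each pair of elements. We write $i<_pj$ if $i<j$ and the pair
has level $p$. An \emph{$n$-order} is an $n$-graph in which $a<_pb<_qc$ implies
$a<_{\min(p,q)}c$. The $n$-graphs on a set are partially ordered:
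$\gamma\le\gamma'$ if $i<_qj$ in $\gamma$ implies that, in $\gamma'$, either
$i<_pj$ with $p\ge q$, or $j<_pi$ with $p>q$.

The \emph{Milgram poset} $\JJ_n(r)$ consists of the $n$-orders on
$\{1,\dots,r\}$. For an $n$-graph $\gamma$, let $D_\gamma$ be the poset of
$n$-orders $T\le\gamma$.

\begin{lemma}\label{lem:contract}
Every $D_\gamma$ is contractible. For finite $n$, the nerve $|\JJ_n(r)|$ is
equivalent to the space $\Conf_r(\RR^n)$ of ordered configurations. In
particular it is $(n-2)$-connected, $|\JJ_n(2)|\simeq S^{n-1}$, and
$\JJ_\infty(r)$ is contractible.
\end{lemma}

\begin{proof}
Let $n$ be finite, and index the coordinates of $\RR^n$ by the levels. A
configuration $x$ determines an $n$-order $\pi(x)$, in which $i<_qj$ if the
first nonzero coordinate of $x_j-x_i$ is the $q$-th and is positive.

Number the elements so that the linear order of $\gamma$ is $1<\dots<r$. The set
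$U_\gamma=\pi^{-1}(D_\gamma)$ is described by one condition for each relation
$i<_pj$ of $\gamma$:
\begin{quote}
$x_j-x_i$ has a nonzero coordinate before the $p$-th, or its $p$-th coordinate
is positive.
\end{quote}
So $U_\gamma$ is open. For $q=n-1,\dots,0$ in turn, move the $q$-th coordinate
of every $x_i$ linearly to the value $i$. This preserves the condition for
$i<_pj$. If $p<q$, the moving coordinate is irrelevant. If $p=q$, a positive
difference stays positive. If $p>q$, the $p$-th coordinate of $x_j-x_i$ is
already $j-i>0$. Hence $U_\gamma$ contracts to the configuration
$x_i=(i,\dots,i)$.

Give a finite poset the topology whose open sets are the down-sets. By McCord
\cite[Theorems 2 and 6]{McC66}, this space is weakly equivalent to the nerve,
and a continuous map into it is a weak equivalence if the preimage of each
principal down-set is contractible. The principal down-sets of $\JJ_n(r)$ are
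the $D_T$, with open contractible preimages $U_T$. So $\pi$ gives weak
equivalences $U_\gamma\to D_\gamma$ and $\Conf_r(\RR^n)\to\JJ_n(r)$.

The connectivity of $\Conf_r(\RR^n)$ follows from general position. For
$n=\infty$, both $D_\gamma$ and $\JJ_\infty(r)$ are increasing unions of their
analogues with finitely many levels.
\end{proof}

\subsection{Operads and trees}

An \emph{$n$-ordinal} of arity $r$ is an $n$-order on $\{1,\dots,r\}$ with the
standard linear order. A \emph{decorated tree} $t$ is a planar rooted tree with
an $n$-ordinal structure on the incoming edges of each vertex, in their planar
order. It determines an $n$-graph $\gamma(t)$ on its leaves. The leaves are
ordered from left to right, and the level of two leaves is the level of the two
edges by which their paths to the root merge.

The category $Op_n(\VV)$ of $n$-operads is the category of algebras of the
following coloured operad $O_n$ \cite[Section 12]{BB17}. Its colours are the
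$n$-ordinals. An operation $(T_1,\dots,T_m)\to T$ is a tree $t$, with numbered
vertices decorated by $T_1,\dots,T_m$, together with a bijection $\rho$ from $T$
to the leaves such that $T\le\rho^*\gamma(t)$. Composition inserts trees into
vertices. We write $\Qq(r)$ for the category of unary operations in arity $r$.
It is opposite to the category of quasibijections.

\begin{agreement}
The letter $\Gamma$ denotes either the symmetric groups $\Sm_r$, with
$2\le n\le\infty$, or the braid groups $\Br_r$, with $n=2$. Operads may be
general, constant-free or normal. This means that all arities are at least $0$,
$1$ or $2$ respectively, and the arguments are the same in the three cases.
\end{agreement}

Symmetric and braided operads form categories $SO(\VV)$ and $BO(\VV)$, jointly
denoted $\Gamma O(\VV)$. They are algebras of a coloured operad $\Gamma O$ whose
colours are the arities. An operation with output $r$ is a planar tree with
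numbered vertices and $r$ leaves, together with an element of $\Gamma_r$. The
unary operations $\Gamma_r$ act simply transitively on the operations with a
given tree.

Forgetting decorations defines a map $\varphi:O_n\to\Gamma O$
\cite{Bat07,Bat10}. In the braided case $\rho$ is sent to the positive braid in
which any two strands cross at most once. This respects composition, since two
strands cross only when their level rises from $0$ to $1$. Restriction along
$\varphi$ is the \emph{desymmetrisation} $\des$. Its left adjoint $\sym$ is the
\emph{symmetrisation}, written $\sym_n$ or $\bsym_2$ when we need to be
specific. An order-preserving embedding of the sets of levels gives a map
$O_n\to O_m$ over $SO$. The induced left adjoint is the \emph{suspension}
$\Sigma_!$, and $\sym_m\Sigma_!\cong\sym_n$.

We regard $O_n$ and $\Gamma O$ as substitudes with $A$ discrete. They are
$\Sigma$-free over every $w$. Indeed, the vertices of a planar tree have a
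standard numbering, obtained by walking around the tree, and unary operations at
the output do not change the tree. For $w=\eta$ the corner maps of $\odot$ are
coproducts of pushout products in $\VV$. So Theorem~\ref{thm:transfer} gives
semimodel structures on $Op_n(\VV)$ and $\Gamma O(\VV)$, with termwise weak
equivalences and fibrations. The functors $\sym$ and $\Sigma_!$ are left
Quillen, and $\des$ preserves all weak equivalences.

\section{Derived symmetrisation}

\subsection{Symmetrisation as a homotopy colimit}

Let $\Jj(r)$ be the comma category of $\varphi:\Qq(r)\to\Gamma_r$. Its objects
are pairs $(T,g)$ with $g\in\Gamma_r$. A map $(T,g)\to(T',g')$ is a unary
operation $u:T\to T'$ with $g'\varphi(u)=g$. The projection $w:\Jj(r)\to\Qq(r)$
is a principal $\Gamma_r$-covering.

For $\Gamma=\Sm$ we have $\Jj(r)=\JJ_n(r)^{op}$. For $\Gamma=\Br$ the category
$\Jj(r)$ is contractible, because $\Qq(r)\to\Br_r$ is an equivalence on nerves.
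This is the classical fact that the unordered configuration space of the plane
is a $K(\Br_r,1)$; see \cite{FN62} and \cite[Section 5]{Bat10}.

For an $n$-operad $X$ write $X|_r=w^*X$. For $Y\in\Gamma O(\VV)$, the action of
the elements $g$ identifies $(\des\,Y)|_r$ with the constant diagram at $Y(r)$.
So the unit $X\to\des\,\sym X$ gives a cocone from $X|_r$ to $(\sym X)(r)$.

\begin{theorem}\label{thm:hocolim}
If $X$ is a cofibrant $n$-operad, this cocone induces an equivalence
\[
\hocolim_{\Jj(r)}X|_r\simeq(\sym X)(r).
\]
\end{theorem}

\begin{proof}
For a decorated tree $t$ with $r$ leaves, let $M_t:\Jj(r)\to\mathrm{Set}$ send
$(T,g)$ to the set of bijections $\rho$ with $T\le\rho^*\gamma(t)$. The pairs
$(T,\rho)$ are just the elements of $D_{\gamma(t)}$. So the category of elements
of $M_t$ is a principal $\Gamma_r$-covering of $D_{\gamma(t)}^{op}$. By
Lemma~\ref{lem:contract}, \emph{its components are contractible, and $\Gamma_r$
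permutes them simply transitively}.

We first show that the cocone is a strict colimit for every $X$. Both
$\colim X|_r$ and $(\sym X)(r)$ preserve reflexive coequalisers in $X$, so we
may assume that $X=FZ$ is free. Then $\sym X$ is free on the sums of the $Z(T)$
in each arity. Writing $Z_t$ for the tensor product of the $Z(T)$ over the
decorations $T$ of $t$, we have
\[
X|_r=\coprod_tM_t\cdot Z_t,\qquad (\sym X)(r)=\coprod_t\Gamma(t)\cdot Z_t .
\]
Here $\Gamma(t)$ is the set of operations of $\Gamma O$ whose tree is the planar
tree of $t$, with its standard numbering. The comparison is induced by the maps
$\colim M_t\to\Gamma(t)$ sending $(T,g,\rho)$ to $g\circ\varphi(t,\rho)$. These
are equivariant maps of $\Gamma_r$-torsors, hence bijections.

Now let $X$ be cofibrant. Call a diagram on $\Jj(r)$ \emph{good} if its values
and its colimit are cofibrant and the map $\hocolim\to\colim$ is a weak
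equivalence. For cofibrant $K$ the diagram $M_t\cdot K$ is good, because the
category of elements of $M_t$ has contractible components.

Retracts of good diagrams are good. By Theorem~\ref{thm:transfer}, we may
therefore assume that $X$ is a cell algebra whose maps $f_c$ are cofibrations
between cofibrant objects. The nonsymmetric convolution over $w$ is
\[
\odot(Z_1,\dots,Z_m)=\coprod_tM_t\cdot Z_1(T_1)\otimes\dots\otimes Z_m(T_m),
\]
where $t$ has $m$ vertices, decorated by $T_1,\dots,T_m$ in the standard order.
Theorem~\ref{thm:cells} and the pushout product axiom show that
$\emptyset\to X|_r$ is built from maps $M_t\cdot K\to M_t\cdot L$, with $K\to L$
a cofibration between cofibrant objects of $\VV$.

Such a map is a cofibration at each object and on colimits. Attaching it to a
good diagram is thus a homotopy pushout both before and after taking colimits,
so the result is good. For the same reason a transfinite composite of such
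attachments is good. Hence $X|_r$ is good.
\end{proof}

\begin{remark}
In \cite[Lemma 13.2.1]{BW22} it is asserted that $D_{\gamma(t)}$ has a greatest
element, and this is used to show that cofibrant $n$-operads have projectively
cofibrant underlying diagrams. Contractibility is all that holds. For example,
take the tree with leaves $a,b,c,d$ in which $a<_0b$, $c<_0d$ and $a,b<_1c,d$.
The $2$-orders $(a<_1c)<_0(b<_1d)$ and $a<_0(b<_1c)<_0d$ lie in $D_{\gamma(t)}$.
In a common upper bound $c$ would be at level $1$ with both $a$ and $b$, which
excludes $a<_0b$.
\end{remark}

\subsection{The derived unit and counit}

Call an $n$-operad $X$ \emph{untwisted} if every $X|_r$ is homotopically
constant. Every $\des\,Y$ is untwisted. Consider the condition
\begin{equation}\label{eq:star}
|\Jj(r)|\otimes Z\to Z\ \text{ is an equivalence for all $r$ and all $Z\in\VV$.}
\end{equation}

\begin{proposition}\label{prop:adjunction}\leavevmode
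\begin{enumerate}
\item In arity $r$, the derived counit at $Y\in\Gamma O(\VV)$ is the projection
$|\Jj(r)|\otimes Y(r)\to Y(r)$.
\item If \eqref{eq:star} holds, then $Op_n(\VV)$ has a left Bousfield
localisation whose local objects are the untwisted operads, and $\sym$ is a left
Quillen equivalence from it to $\Gamma O(\VV)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Theorem~\ref{thm:hocolim} to a cofibrant replacement
$X\to\des\,Y$. It restricts to a weak equivalence from $X|_r$ to the constant
diagram at $Y(r)$.

Assume \eqref{eq:star}. The derived counit is invertible by (1). By
Theorem~\ref{thm:hocolim}, the derived unit at $X$ restricts on $\Jj(r)$ to the
canonical map from $X|_r$ to the constant diagram at $\hocolim X|_r$. If $X$ is
untwisted, this is an equivalence by \eqref{eq:star}. Every $n$-ordinal lies in
the image of some $\Jj(r)$, so the derived unit is then invertible. Thus $\des$
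is an equivalence from $\Ho\,\Gamma O(\VV)$ onto the untwisted objects of
$\Ho\,Op_n(\VV)$.

By Theorem~\ref{thm:loc}, it remains to exhibit these as the local objects for a
set of maps. Under \eqref{eq:star}, $X|_r$ is homotopically constant if and only
if $\holim X|_r\to X|_r(x)$ is an equivalence for every $x\in\Jj(r)$. This says
that $X|_r$ is local for the maps $\Jj(r)(x,-)\cdot Z\to\mathrm{const}\,Z$,
where $Z$ runs over a set of cofibrant generators of $\VV_\infty$. The functor
$X\mapsto X|_r$ is right Quillen for the projective structure on diagrams. Take
the images of these maps under its derived left adjoint, for all $r$.
\end{proof}

\section{Stabilisation}

\subsection{Stabilisation of operads}

As in \cite{BW22}, $Op_n^{\Ww_k}(\VV)$ denotes the left Bousfield localisation
of $Op_n(\VV)$ whose local objects are the $n$-operads that are $\Ww_k$-locally
constant on $\coprod_r\Qq(r)$. Its existence is part of what we prove. For
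$3\le n<\infty$ put
\[
d(n,k)=\begin{cases}n-2&\text{if }k\le n-2,\\ n-3&\text{if }k\ge n-1.\end{cases}
\]

\begin{theorem}\label{thm:stab}
Let $\VV$ be a combinatorial symmetric monoidal model category with cofibrant
unit, and let $1\le k\le\infty$.
\begin{enumerate}
\item The functors
\[
\bsym_2:Op_2^{\Ww_k}(\VV)\to BO(\VV),\qquad
\sym_\infty:Op_\infty^{\Ww_k}(\VV)\to SO(\VV)
\]
are left Quillen equivalences.
\item If $3\le n<\infty$ and $\VV$ is $d(n,k)$-truncated, then
\[
\sym_n:Op_n^{\Ww_k}(\VV)\to SO(\VV),\qquad
\Sigma_!:Op_n^{\Ww_k}(\VV)\to Op_m^{\Ww_k}(\VV)
\]
are left Quillen equivalences, for all $n<m\le\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the categories $\Jj(r)$ are contractible. In case (2) they are
$(n-2)$-connected and $\VV$ is $(n-2)$-truncated. So \eqref{eq:star} holds in
both cases, by Lemma~\ref{lem:trunc}(1). In view of
Proposition~\ref{prop:adjunction}, the claims about symmetrisation follow once
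we know that ``untwisted'' and ``$\Ww_k$-locally constant'' mean the same thing.

Since $k\ge1$, a functor from a $k$-connected category to $\Qq(r)$ lifts to the
covering $\Jj(r)$. So untwisted operads are $\Ww_k$-locally constant. The
converse holds by definition when the $\Jj(r)$ are $k$-connected, that is, in
case (1), and in case (2) with $k\le n-2$. In the remaining case $\VV$ is
$(n-3)$-truncated, and the converse is Lemma~\ref{lem:trunc}(2).

The right adjoint of $\Sigma_!$ preserves $\Ww_k$-locally constant operads, so
$\Sigma_!$ is left Quillen for the localised structures. The functor $\sym_m$ is
a Quillen equivalence by what we have proved, since $d(m,k)\ge n-2$ for finite
$m>n$. Now use $\sym_m\Sigma_!\cong\sym_n$ and the two out of three property.
\end{proof}

The truncation hypothesis cannot be weakened.

\begin{theorem}\label{thm:sharp}
Let $3\le n<\infty$ and $1\le k\le\infty$. If $Op_n^{\Ww_k}(\VV)$ exists and
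$\sym_n$ is a left Quillen equivalence from it to $SO(\VV)$, then $\VV$ is
$d(n,k)$-truncated.
\end{theorem}

\begin{proof}
Any diagram on the unary operations of arity two extends to an $n$-operad, or to
a symmetric operad. Put $\emptyset$ in arity $0$, the unit $\mathbf 1$ in arity
$1$, and the terminal object in arities at least $3$. Every multiplication then
has initial source, has terminal target, or is given by the unit and the
diagram.

By assumption $\des$ is fully faithful on homotopy categories. Apply
Proposition~\ref{prop:adjunction}(1) to an operad with $Y(2)=Z$. We find that
$S^{n-1}\otimes Z\to Z$ is an equivalence for every $Z$. So $\VV$ is
$(n-2)$-truncated and \eqref{eq:star} holds. This finishes the proof for
$k\le n-2$.

Let $k\ge n-1$. By Lemma~\ref{lem:trunc}(2), every locally constant $n$-operad
is $\Ww_k$-locally constant. It therefore lies in the essential image of $\des$,
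and is untwisted. Hence every functor from the space $N=|\Qq(2)|$ to
$\VV_\infty$ becomes constant on the double cover $|\Jj(2)|\simeq S^{n-1}$.

Take the left Kan extension of an object $Z$ along a point of $N$. Its value at
that point is $\Omega N\otimes Z$, and the colimit of its restriction to
$S^{n-1}$ is $\pi_0(\Omega N)\otimes Z$. Since the restriction is constant,
\eqref{eq:star} shows that $\Omega N\otimes Z\to\pi_0(\Omega N)\otimes Z$ is an
equivalence. Both components of $\Omega N$ are equivalent to $\Omega S^{n-1}$.
So $M\to\Map(\Omega S^{n-1},M)$ is an equivalence for every mapping space $M$ of
$\VV$.

Now $M$ is $(n-2)$-truncated, and $\Omega S^{n-1}$ has the same $(n-2)$-type as
$S^{n-2}$, namely $K(\mathbb Z,n-2)$. Thus $M\to\Map(S^{n-2},M)$ is an
equivalence, and $M$ is $(n-3)$-truncated.
\end{proof}

\begin{remark}
Two statements of \cite{BW22} account for the discrepancy. Lemma 9.3.1 there
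makes $\colim:[A,\VV]\to\VV$ a Quillen equivalence after localisation, which is
possible only if $|A|\otimes Z\simeq Z$ for all $Z$. Theorem 11.1.7(4) takes
$\JJ_n(r)$ to be $(n-1)$-connected rather than $(n-2)$-connected. For
$d$-truncated $\VV$ and the localiser $\Ww_\infty$, the correct range is
$n\ge d+3$. The boundary case $n=d+2$ of \cite[Corollary 14.1.3]{BW22} fails,
for instance, for groupoids and $n=3$.
\end{remark}

\subsection{Stabilisation of algebras}

For algebras only the counit matters, so the boundary case survives. Let $Com$
be the symmetric operad with all terms $\mathbf 1$, and put $Ass_n=\des\,Com$.
Choose trivial fibrations $\Gg_n\to Ass_n$ and $\mathcal E\to Com$ with
cofibrant domains. Let $B_n(\VV)$ be the category of $\Gg_n$-algebras, which are
the same as $\sym_n\Gg_n$-algebras. Let $E_\infty(\VV)$ be the category of
$\mathcal E$-algebras. Lifting gives maps $i:\Sigma_!\Gg_n\to\Gg_{n+1}$ over
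$Ass_{n+1}$ and $j_n:\sym_n\Gg_n\to\mathcal E$ over $Com$.

\begin{theorem}\label{thm:BD}
Let $k\ge0$, and let $\VV$ be a $k$-truncated combinatorial symmetric monoidal
model category with cofibrant unit. For $n\ge k+2$ the functors
\[
i_!:B_n(\VV)\to B_{n+1}(\VV),\qquad (j_n)_!:B_n(\VV)\to E_\infty(\VV)
\]
are left Quillen equivalences.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:adjunction}(1), the map $\sym_n\Gg_n\to Com$ is
$|\JJ_n(r)|\otimes\mathbf 1\to\mathbf 1$ in arity $r$. As $\JJ_n(r)$ is
$k$-connected, this is a weak equivalence by Lemma~\ref{lem:trunc}(1). The same
holds for $n+1$. So $j_n$ and $\sym_{n+1}(i)$, being maps over $Com$, are weak
equivalences between cofibrant symmetric operads.

Cofibrant operads are $\Sigma$-cofibrant. Indeed, Theorem~\ref{thm:cells}, with
$w$ the inclusion of $\Sm_r$, builds the $r$-th term of a cell operad from maps
$\Sm_r\cdot K\to\Sm_r\cdot L$ with $K\to L$ a cofibration.
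Theorem~\ref{thm:fresse} now applies.
\end{proof}

This is \cite[Theorem 14.2.1]{BW22}, from which the Baez--Dolan statements for
particular models of higher categories are derived in that paper.

\end{document}
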